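# Almost Transitive: Large Cycle-Free Shortlists in Elections with Many Candidates

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask how many of the $m$ candidates in an election can be ranked without overruling a clear majority. Call a set of candidates *$\varepsilon$-acyclic* if it contains no cycle of pairwise contests, each won by more than a $\frac{1+\varepsilon}{2}$ fraction of the voters. For $\varepsilon=0$ this is the problem of Milans, Schreiber, and West on transitive sets in majority tournaments. The best published guarantee with $n$ voters is $m^{\Omega(1/n)}$, due to Shapira and Yuster.

We solve the supermajority version of this problem, up to logarithmic factors in the exponent. For large $m$, every election has an $\varepsilon$-acyclic set of size
$$m^{\Omega(\varepsilon^2/\log^4 (2n))}.$$
With no bound on the number of voters, the guarantee is still $m^{\Omega(\varepsilon^2/(\log\log m)^4)}$. The dependence on $\varepsilon$ is optimal: some elections have no $\varepsilon$-acyclic set larger than $m^{O(\varepsilon^2)}$.

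We then turn to narrow majorities. If only contests decided by at most $\theta$ votes may be overruled, we obtain the exponent $\Omega(\sqrt\theta/(n\log (2n)))$. We do not determine the exponent for $\varepsilon=0$.

## 1 Introduction

Suppose that each of $n$ voters ranks the same $m$ candidates, and that we want a collective ranking which agrees with the pairwise majorities. The *Condorcet paradox* shows that there may be none, and McGarvey [McG53] showed that the majority relation can be any tournament. One response is to rank only a shortlist on which the majorities are consistent. In general this achieves little, because some tournaments have no transitive set of more than $O(\log m)$ vertices [EM64]. There are two natural ways to ask for more.

- **Direction 1: Bound the number of voters.** The majority relation of $2k-1$ voters is called a *$k$-majority tournament*. Milans, Schreiber, and West [MSW11] proved that these tournaments have transitive sets of polynomial size, with an exponent that is exponentially small in $k$. Shapira and Yuster [SY26] raised the exponent to $\Omega(1/k)$. Its true order is unknown.
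- **Direction 2: Respect only clear majorities.** The ranking may overrule a contest whose margin is at most $\varepsilon n$ votes. Some candidates must still be dropped: the $m$ rotations of one ranking give a cycle in which each contest is won by all voters but one.

For dominating sets, both directions are now understood. The worst-case size is $\Theta(k\log k)$ in Direction 1 [ABKKW06, AY26]. It is $\Theta(\varepsilon^{-2})$ in Direction 2, for any number of voters [BCT25, CRW26a, CRW26b]. This paper takes up the corresponding question for consistent shortlists.

> How many candidates can always be ranked without overruling a margin of more than $\varepsilon n$ votes?

The usual way to remove the dependence on $n$ is to sample $O(\varepsilon^{-2}\log m)$ voters. That is of no use here, since it turns the bound $m^{\Omega(1/n)}$ into a constant.

Let $T_\varepsilon(n,m)$ be the answer to the question, and write
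$$e(n,\varepsilon)=\liminf_{m\to\infty}\frac{\log T_\varepsilon(n,m)}{\log m}.$$

### 1.1 Our Results

Our first result identifies the exponent as $\varepsilon^2$, up to logarithmic factors.

**Theorem 1.1** (Proved in Section 3)**.** *There are absolute constants $c,C>0$ such that the following hold for every $\varepsilon\in(0,1)$.*

1. *For every $n$, we have $e(n,\varepsilon)\ge c\,\varepsilon^2/\log^4(2n)$.*
2. *If $m$ is large enough in terms of $\varepsilon$, then $T_\varepsilon(n,m)\ge m^{c\varepsilon^2/(\log\log m)^4}$ for every $n$.*
3. *If $n\ge C\varepsilon^{-5}$ and $m\ge\exp(C\varepsilon^{-3})$, then $T_\varepsilon(n,m)\le m^{C\varepsilon^2}$.*

So for a fixed supermajority, say $51\%$, the dependence of the exponent on the electorate improves from $1/n$ to $1/\mathrm{polylog}\,n$. For unrestricted electorates, the guarantee rises from logarithmic to almost polynomial in $m$.

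Our second result is the stronger of the two lower bounds when $\varepsilon\le n^{-1/3}$.

**Theorem 1.2** (Proved in Section 4)**.** *There is an absolute constant $c>0$ such that, whenever $1/n\le\varepsilon<1$,*
$$e(n,\varepsilon)\ \ge\ \frac{c\sqrt{\varepsilon n}}{n\log(2n)}.$$

For example, overruling only margins of at most $n^{0.02}$ votes already gives an exponent polynomially larger than $1/n$. Our methods need this slack. They do not improve the lower bound of [SY26] for exact majority, and the order of $e(n,0)$ remains open.

**Technical innovations.** The proof in [SY26] finds two large sets, one of which beats the other in every contest, and then recurses. Each such split may cost a factor $2^{\Theta(n)}$ in size. We use splits that are occasionally wrong, and we repair many of them at once.

The repair step is Lemma 3.1. It picks one representative from each part and only afterwards samples voters. Each part is then shrunk to the candidates that those voters place near its representative. Because the voters are sampled last, they estimate the true margins no matter how the parts were built. Alternating this step with recursion doubles the depth and squares the error probability, while the cost per level grows only additively.

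For the negative side, the candidates are random Gaussian vectors, and their margins follow a skew-symmetric bilinear form. A long consistent sequence contains two blocks whose average margin is small. A volume estimate (Lemma 3.4) shows that some contest between these blocks must then go clearly the wrong way.

### 1.2 Other Related Work

**Transitive sets in majority tournaments.** For odd $n$, Milans, Schreiber, and West [MSW11] proved that $3^{-(n-1)/2}\le e(n,0)\le O(\log\log n/\log n)$ and that $e(3,0)=1/2$. Shapira and Yuster [SY26] proved $e(n,0)\ge 1/(n+1)$, and also studied bipartite and random variants. These are the works closest to ours. We have not found the supermajority version treated in the literature. Table 1 compares the bounds.

| Margins that may be overruled | Lower bound on the exponent | Upper bound on the exponent |
|---|---|---|
| None ($n$ odd) | $\Omega(1/n)$ [SY26] | $O(\log\log n/\log n)$ [MSW11] |
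| At most $\theta$ votes, $1\le\theta<n$ | $\Omega(\sqrt\theta/(n\log n))$ (Theorem 1.2) | |
| At most $\varepsilon n$ votes, $n\ge C\varepsilon^{-5}$ | $\Omega(\varepsilon^2/\log^4 n)$ (Theorem 1.1) | $O(\varepsilon^2)$ (Theorem 1.1) |

*Table 1: Bounds on the exponent for fixed $n$ as $m\to\infty$.*

**Methods that we build on.** Recursing on homogeneous pairs is standard in Ramsey theory [APPRS05]. Improving approximate structures in stages is in the spirit of the iterative sparsification of Nguyen, Scott, and Seymour [NSS25]. Conditioning on a few random coordinates is familiar from correlation rounding [RT12]. Lemma 4.1 intersects random rectangles, as in Lovett's work on the log-rank conjecture [Lov16].

The negative side uses the fingerprint argument of Kleitman and Winston [KW82] and random hyperplane rounding [GW95]. It also follows Klartag [Kla06] in estimating volumes through the gradient of the logarithmic Laplace transform.

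## 2 Preliminaries

We write $[m]=\{1,\dots,m\}$. The symbol $\log$ denotes the base-2 logarithm.

**Profile.** A profile gives each voter $v\in[n]$ a strict ranking $\succ_v$ of the candidates $[m]$. The *margin* of $a$ over $b$ is
$$M(a,b)=\frac{|\{v:a\succ_v b\}|-|\{v:b\succ_v a\}|}{n}.$$

**Definition 2.1** ($\varepsilon$-acyclic)**.** A set of candidates is *$\varepsilon$-acyclic* if it can be listed as $a_1,\dots,a_t$ with $M(a_i,a_j)\ge-\varepsilon$ for all $i<j$.

Equivalently, the contests with margin greater than $\varepsilon$ form no directed cycle on the set. Thus $T_\varepsilon(n,m)$ is the minimum, over all profiles, of the size of a largest $\varepsilon$-acyclic set.

For the rest of this section, fix a profile and an integer $r\ge2$.

**Grid.** A *grid* $\Gamma$ cuts each voter's ranking into $r$ intervals, some of which may be empty. Put $\sigma^\Gamma_v(a,b)=1$ if the interval of $a$ is strictly above the interval of $b$ in the ranking of $v$. Otherwise put $\sigma^\Gamma_v(a,b)=-1$. Let
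$$M_\Gamma(a,b)=\frac1n\sum_{v\in[n]}\sigma_v^\Gamma(a,b).$$
Then $M_\Gamma(a,b)\le M(a,b)$ and $M_\Gamma(a,a)=-1$.

**Lemma 2.2.** *Let $X\subseteq[m]$ with $|X|\ge r$, and let $x,y$ be independent and uniform in $X$. There is a grid $\Gamma$ such that $\mathbb E\,M_\Gamma(x,y)\ge-2/r$, and such that $\Pr[M_\Gamma(x,y)\ge-\eta]\ge3/8$ for every $\eta\ge8/r$.*

*Proof.* Cut each ranking so that every interval holds at most $\lceil|X|/r\rceil\le2|X|/r$ members of $X$. Let $Z$ be the fraction of voters for whom $x$ and $y$ share an interval. Then $\mathbb EZ\le2/r$, and
$$M_\Gamma(x,y)+M_\Gamma(y,x)=-2Z.$$
The first claim follows by symmetry. By Markov's inequality, $Z\le\eta$ with probability at least $3/4$. In that case one of the two terms on the left is at least $-\eta$, so symmetry gives the second claim. ∎

**Tree.** A *tree of depth $L$ on $X$* is a complete binary tree with a grid at each internal node and a nonempty set $B_i\subseteq X$ at each leaf. The leaves are numbered $1,\dots,2^L$ from left to right. For leaves $i<j$, write $M_{ij}=M_\Gamma$, where $\Gamma$ is the grid at their lowest common ancestor.

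A *transversal* consists of independent uniform elements $x_i\in B_i$. It is *$\alpha$-good* if $M_{ij}(x_i,x_j)\ge-\alpha$ for all $i<j$. When $\alpha<1$, the elements of an $\alpha$-good transversal are distinct, so they form an $\alpha$-acyclic set of size $2^L$.

**Definition 2.3** (Scheme)**.** An *$(L,D,b,\alpha,\delta)$-scheme* assigns to every $X\subseteq[m]$ with $|X|\ge rD$ a random tree of depth $L$ on $X$. We require the following, where probabilities are over both the tree and its transversal.

- *Size:* $|B_i|\ge|X|/D$ for every $i$, with probability $1$.
- *Bias:* $\Pr[x_i=a]\le b/|X|$ for all $i$ and $a$.
- *Error:* $\Pr[M_{ij}(x_i,x_j)<-\alpha]\le\delta$ for all $i<j$.

A scheme remains a scheme if any of $D,b,\alpha,\delta$ is increased.

**Lemma 2.4** (Stacking)**.** *An $(L,D,b,\alpha,\delta)$-scheme and an $(L',D',b',\alpha,\delta')$-scheme together give an $(L+L',DD',bb',\alpha,\max\{b'^2\delta,\delta'\})$-scheme.*

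*Proof.* Apply the first scheme to $X$. Then apply the second scheme independently to each leaf set $B_i$, which has at least $rD'$ elements. The size bounds multiply, and so do the bias bounds.

Two new leaves below the same old leaf have error at most $\delta'$. Now take new leaves below old leaves $i<j$, and condition on the first tree. Their transversal elements are independent, and their laws are at most $b'$ times the uniform laws on $B_i$ and $B_j$. Hence their error is at most $b'^2\delta$. ∎

**Corollary 2.5.** *Fix $n$, $r$, and $\varepsilon<1$. If every profile with $n$ voters has an $(L,D,b,\varepsilon,0)$-scheme, where $D>1$, then $e(n,\varepsilon)\ge L/\log D$.*

*Proof.* Stack $h=\lfloor\log_D(m/r)\rfloor$ copies of the scheme and take $X=[m]$. The transversal is $\varepsilon$-good with probability $1$, and it has $2^{hL}$ elements. ∎

## 3 Acyclic Sets for Supermajorities

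In this section we prove Theorem 1.1. The following lemma is the main tool on the positive side. It reduces the error of a scheme while changing its bias by only a constant factor.

**Lemma 3.1** (Repair)**.** *Suppose there is an $(L,D,b,\alpha,\delta)$-scheme with $\binom{2^L}{2}\delta\le5/8$.*

*(a) For every integer $s\ge1$ and every $\eta>0$, there is a scheme with parameters*
$$\bigl(L,\ 2^{L+2}(rL)^sD,\ 8b,\ \alpha+2\eta,\ 16e^{-\eta^2s/2}\bigr).$$

*(b) There is an $\bigl(L,\ 2^{L+2}(rL)^nD,\ 8b,\ \alpha,\ 0\bigr)$-scheme.*

*Proof.* We begin with (a). Draw a tree from the given scheme, together with a transversal $(y_i)$. Independently, draw a list $V$ of $s$ uniform voters, with repetition.

Fix a leaf $i$. The $L$ grids above it jointly cut each ranking into at most $rL$ intervals. Call two elements of $B_i$ *equivalent* if they lie in the same one of these intervals for every voter in $V$. There are at most $(rL)^s$ equivalence classes. Call a class *small* if it has fewer than $|B_i|/(2^{L+2}(rL)^s)$ elements. Then $y_i$ lies in a small class with probability at most $2^{-L-2}$.

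Let $G$ be the event that $(y_i)$ is $\alpha$-good and that no $y_i$ lies in a small class. By the union bound,
$$\Pr[G]\ge1-\tfrac58-\tfrac14=\tfrac18.$$
Keep the grids, and replace each $B_i$ by the class of $y_i$. The new scheme outputs this tree, conditioned on $G$. The size requirement holds by construction.

Let $(x_i)$ be a transversal of the new tree, and consider its law *before* we condition on $G$. Given the old tree and $V$, each $x_i$ is obtained by choosing a class with probability proportional to its size, and then a uniform element of that class. So the $x_i$ are independent and uniform in the old sets $B_i$. Therefore the old tree together with $(x_i)$ has the law of the given scheme, and it is independent of $V$. Conditioning on $G$ multiplies probabilities by at most $8$, which gives the bias bound.

For the error, fix $i<j$, and let $\Gamma$ be the grid at their lowest common ancestor. Let $\widehat M$ be the average of $\sigma_v^\Gamma$ over $v\in V$. This grid lies above both leaves, so
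$$\widehat M(x_i,x_j)=\widehat M(y_i,y_j).$$
If $G$ holds and $M_{ij}(x_i,x_j)<-\alpha-2\eta$, we must therefore have
$$\widehat M(y_i,y_j)<M_{ij}(y_i,y_j)-\eta\qquad\text{or}\qquad \widehat M(x_i,x_j)>M_{ij}(x_i,x_j)+\eta.$$
Each of the two pairs, taken together with $\Gamma$, is independent of $V$. By Hoeffding's inequality, each displayed event has probability at most $e^{-\eta^2s/2}$. Dividing by $\Pr[G]$ proves (a).

For (b), let $V$ list every voter once. Then $\widehat M=M_{ij}$, so on the event $G$ every transversal of the new tree is $\alpha$-good. ∎

**Case 1 (positive side): parts 1 and 2.** We alternate stacking and repair.

**Lemma 3.2.** *Let $J\ge0$ be an integer, and set*
$$\eta=\frac{\varepsilon}{2J+3},\qquad r=\lceil8/\eta\rceil,\qquad \kappa=32\eta^{-2}\log(2^Jr).$$
*For every $j\in\{0,\dots,J\}$, with $L=2^j$, every profile has a scheme with parameters*
$$\bigl(L,\ 2^{(j+1)\kappa L},\ 64^L/8,\ (2j+3)\eta,\ 2^{-16L}\bigr).$$

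*Proof.* At depth $L\le2^J$, we always apply Lemma 3.1(a) with $s=\lceil28L/\eta^2\rceil$. The resulting error is at most $16e^{-14L}\le2^{-16L}$. The logarithm of the size parameter grows by
$$L+2+s\log(rL)\le3L+29L\eta^{-2}\log(2^Jr)\le\kappa L.$$

For $j=0$, take $B_1=B_2=X$ and the grid from Lemma 2.2. This is a $(1,1,1,\eta,5/8)$-scheme, and repairing it gives the claim.

Now suppose that the claim holds for some $j<J$, and stack that scheme on itself. The result has depth $2L$, size parameter $2^{(j+1)\kappa\cdot2L}$, and bias $64^{2L}/64$. Its error is at most
$$(64^L/8)^2\,2^{-16L}=2^{-4L-6}.$$
There are fewer than $2^{4L}$ pairs of leaves, so Lemma 3.1(a) applies. It gives the claim for $j+1$. ∎

*Proof of part 1.* Margins are multiples of $1/n$, so all values $\varepsilon<1/n$ define the same acyclic sets. We may therefore assume $\varepsilon\ge1/(2n)$.

Take $J=\lceil\log n\rceil$ and $L=2^J\ge n$. Apply Lemma 3.1(b) to the last scheme of Lemma 3.2. Since $L+2+n\log(rL)\le\kappa L$, we obtain a scheme with $\alpha=\varepsilon$, $\delta=0$, and $\log D=(J+2)\kappa L$. Corollary 2.5 gives
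$$e(n,\varepsilon)\ge\frac1{(J+2)\kappa}.$$
Finally, $J+2=O(\log(2n))$ and $\kappa=O(\varepsilon^{-2}\log^3(2n))$. ∎

*Proof of part 2.* Take $J=\lceil\log\log m\rceil$ and put $\rho=(J+1)\kappa$. If $m$ is large in terms of $\varepsilon$, then
$$\rho=O(\varepsilon^{-2}J^4),\qquad \rho\le\tfrac12\log m,\qquad r\le\sqrt m.$$
Let $j$ be the largest integer with $\rho2^j\le\frac12\log m$. Then $0\le j\le J$, and the scheme of Lemma 3.2 with $L=2^j$ applies to $X=[m]$. Its transversal is $\varepsilon$-good with probability at least $1-4^L2^{-16L}>0$. This gives an $\varepsilon$-acyclic set of size $2^L\ge m^{1/(4\rho)}$. None of these choices involves $n$. ∎

**Case 2 (negative side): part 3.** For even $d$, identify $\mathbb R^d$ with $\mathbb C^{d/2}$, and let $U$ be multiplication by $\mathrm i$. Then $U$ is orthogonal and $U^{\mathsf T}=-U$. Put $\omega(x,y)=\langle x,Uy\rangle$, using the real inner product. The proof of the next lemma is deferred to Section 3.1.

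**Lemma 3.3.** *There are absolute constants $\tau_0,C_1>0$ with the following property. Let $0<\tau\le\tau_0$ and $d=2\lceil\tau^{-3}\rceil$. Then there is a set $X\subseteq\mathbb R^d$ of nonzero vectors of norm at most $2\sqrt d$, with $e^{d/2}\le|X|\le e^d$, such that every sequence of distinct $x_1,\dots,x_t\in X$ satisfying*
$$\omega(x_i,x_j)\ge-\tau d\qquad\text{for all }i<j\tag{1}$$
*has length $t\le e^{C_1\tau^2d}$.*

*Proof of part 3.* Put $\tau=8\pi\varepsilon$. If $\tau>\tau_0$, the claim is trivial once $C$ is large. Otherwise, let the candidates be the set $X$ from Lemma 3.3.

A random voter draws a standard Gaussian vector $g$. She assigns each candidate $x$ to the quadrant
$$(s_x,s'_x)=(\operatorname{sgn}\langle g,x\rangle,\ \operatorname{sgn}\langle g,Ux\rangle).$$
She lists the four quadrants counterclockwise, starting from a uniformly random one, and orders the candidates within each quadrant uniformly at random.

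Fix $g$. If the quadrant of $y$ immediately follows that of $x$, the expected margin of $x$ over $y$ is $1/2$. It is $-1/2$ in the reverse situation, and $0$ if the quadrants are equal or opposite. In every case it equals $(s_xs'_y-s'_xs_y)/4$. We now average over $g$, using the identity
$$\mathbb E[\operatorname{sgn}\langle g,a\rangle\operatorname{sgn}\langle g,b\rangle]=\frac2\pi\arcsin\frac{\langle a,b\rangle}{|a||b|}.$$
The expected margin of $x$ over $y$ is then
$$\frac1\pi\arcsin\frac{\omega(x,y)}{|x||y|}.$$
When $\omega(x,y)<-\tau d$, this is less than $-\tau/(4\pi)=-2\varepsilon$.

Draw $n\ge5d/\varepsilon^2$ independent voters, and note that $5d/\varepsilon^2=O(\varepsilon^{-5})$. By Hoeffding's inequality, the probability that some margin exceeds its expectation by $\varepsilon$ or more is at most $e^{2d}e^{-n\varepsilon^2/2}<1$. Fix a profile for which this does not happen. Every $\varepsilon$-acyclic set can then be listed so that (1) holds. Hence it has at most $t_0=e^{C_1\tau^2d}$ elements.

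To reach larger $m$, we take lexicographic powers, as in [MSW11]. The candidates are $X^h$, and each voter compares two tuples at their first differing coordinate. The first coordinates of an $\varepsilon$-acyclic set form an $\varepsilon$-acyclic subset of $X$. Each fiber over a first coordinate is $\varepsilon$-acyclic in $X^{h-1}$. By induction, the set has at most $t_0^h$ elements.

For $m\ge e^d$, take $h=\lceil\log_{|X|}m\rceil\le4\ln m/d$ and discard the surplus candidates. Then $T_\varepsilon(n,m)\le t_0^h\le m^{4C_1\tau^2}$. ∎

### 3.1 Deferred Proof of Lemma 3.3

Let $\gamma$ be the standard Gaussian measure on $\mathbb R^d$. We use three standard facts.

- A Gaussian with identity covariance, conditioned on a convex set of positive measure, has covariance $\preceq I$. This follows from the Brascamp–Lieb variance inequality [BL76].
- A random vector with covariance $\Sigma$ has differential entropy at most $\frac12\ln\det(2\pi e\Sigma)$.
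- The matrix with entries $1/(j-i)$ off the diagonal, and zeros on it, has operator norm at most $\pi$. This is Hilbert's inequality [MV74].

Set
$$K=32\pi e^{47},\qquad \tau_0=\frac1{4K},\qquad \delta=\exp\bigl(-(32K^2+2)\tau^2d\bigr).$$
Note that $\tau^2d\ge2/\tau\ge1$.

Let $P$ be a closed convex set of positive measure. Let $y$ have the law of $\gamma$ conditioned on $P$, and let $\bar y$ be its mean. We call a vector $w$ *flat for $P$* if
$$|w|\le4\sqrt d\qquad\text{and}\qquad\Pr[\langle w,y-\bar y\rangle<-7\tau d]\le\delta.$$

**Lemma 3.4.** *If $\gamma(P)\ge e^{-4d}$, then the vectors that are flat for $P$ have Lebesgue measure at most $e^{-4d}$.*

*Proof.* Let $\Lambda(\theta)=\ln\mathbb E\,e^{\langle\theta,y-\bar y\rangle}$. Its Hessian at $\theta$ is the covariance of $\gamma_\theta=N(\theta,I)$ conditioned on $P$. Thus $0\prec\nabla^2\Lambda\preceq I$. Since $\Lambda$ and $\nabla\Lambda$ vanish at the origin,
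$$0\le\Lambda(\theta)\le|\theta|^2/2.$$
Moreover, $0\le\Lambda(\theta-\nabla\Lambda(\theta))\le\Lambda(\theta)-\frac12|\nabla\Lambda(\theta)|^2$, so
$$|\nabla\Lambda(\theta)|^2\le2\Lambda(\theta).\tag{2}$$

Suppose that $|\theta|\le\sqrt d$. By Cauchy–Schwarz, $\gamma(P)^2\le\gamma_\theta(P)e^{|\theta|^2}$, and so $\gamma_\theta(P)\ge e^{-9d}$. The density of $\gamma_\theta$ conditioned on $P$ is therefore at most $(2\pi)^{-d/2}e^{9d}$. Its entropy is then at least $\frac d2\ln(2\pi)-9d$, which gives
$$\det\nabla^2\Lambda(\theta)\ge e^{-19d}.\tag{3}$$

Put $\lambda=K\tau\le1/4$ and
$$E=\{\theta:\ |\theta|\le\sqrt d,\ \Lambda(\theta)\le8\lambda\tau d\}.$$
The map $\nabla\Lambda$ is injective, and by (2) it sends $E$ into the ball of radius $\sqrt{16\lambda\tau d}$. A ball of radius $R$ has volume at most $(2\pi eR^2/d)^{d/2}$. By (3) and a change of variables,
$$\operatorname{vol}(E)\le e^{19d}(32\pi e\lambda\tau)^{d/2}.$$

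We claim that $\theta=-\lambda w$ lies in $E$ whenever $w$ is flat. Certainly $|\theta|\le4\lambda\sqrt d\le\sqrt d$. Let $Z=e^{\langle\theta,y-\bar y\rangle}$. By the Paley–Zygmund inequality,
$$\Pr[Z\ge\tfrac12\mathbb EZ]\ge\tfrac14e^{2\Lambda(\theta)-\Lambda(2\theta)}\ge\tfrac14e^{-32\lambda^2d}>\delta.$$
If $\Lambda(\theta)>8\lambda\tau d$, then on this event
$$-\lambda\langle w,y-\bar y\rangle>8\lambda\tau d-\ln2>7\lambda\tau d.$$
That would contradict flatness, so the claim holds. The flat vectors therefore have volume at most
$$\lambda^{-d}\operatorname{vol}(E)\le e^{19d}(32\pi e/K)^{d/2}=e^{-4d}.\qquad∎$$

*Proof of Lemma 3.3.* Put $q=\lceil4d/\delta\rceil$. Fix a subset $\mathcal N$ of the ball of radius $2\sqrt d$ that comes within distance $\tau\sqrt d/4$ of every point of the ball. By the usual volume bound, we may take $|\mathcal N|\le(1+16/\tau)^d\le e^{dq}$.

*Step 1: choosing $X$.* For $u\in\mathcal N$ and a finite set $F\subseteq\mathbb R^d$, define the convex set
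$$P(u,F)=\{y:\ |y|\le2\sqrt d,\ \ \omega(x-u,y)\ge-6\tau d\text{ for all }x\in F\}.$$
Define also
$$Q(u,F)=\begin{cases}P(u,F)&\text{if }\gamma(P(u,F))\le e^{-4d},\\ \{x:\ U^{\mathsf T}(x-u)\text{ is flat for }P(u,F)\}&\text{otherwise.}\end{cases}$$
The Gaussian density is at most $1$, so Lemma 3.4 shows that $\gamma(Q(u,F))\le e^{-4d}$ in both cases.

Draw $N=\lfloor e^d\rfloor$ independent points from $\gamma$. They are almost surely distinct and nonzero. Consider the event that, for some $u\in\mathcal N$ and some set $F$ of at most $q$ drawn points, $Q(u,F)$ contains $q$ drawn points outside $F$. Its probability is at most
$$e^{dq}(N+1)^qN^qe^{-4dq}\le(2e^{-d})^q<\tfrac12.$$
Each point has norm greater than $2\sqrt d$ with probability at most $1/4$. So with probability at least $1/2$, at least half of the points have norm at most $2\sqrt d$.

Fix an outcome in which the first event fails and the second holds, and let $X$ consist of the points of norm at most $2\sqrt d$. Then $e^{d/2}\le|X|\le e^d$, and
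$$|X\cap Q(u,F)|<2q\qquad\text{for all }u\in\mathcal N\text{ and all }F\subseteq X\text{ with }|F|\le q.\tag{4}$$

Put $R=\lceil e^{1+2\pi/\tau}\rceil$ and $H=\lceil36q/\tau\rceil$. Since $\tau^2d\ge2/\tau$ and $d=O(\tau^{-3})$, we have $RH\le e^{C_1\tau^2d}$ for an absolute constant $C_1$. Suppose, for a contradiction, that some sequence of $RH$ distinct points of $X$ satisfies (1).

*Step 2: two blocks with a small average.* Cut the sequence into $R$ consecutive blocks of size $H$, with means $z_1,\dots,z_R$. By Hilbert's inequality and the orthogonality of $U$,
$$2\sum_{i<j}\frac{\omega(z_i,z_j)}{j-i}=\sum_{i\ne j}\frac{\langle z_i,Uz_j\rangle}{j-i}\le\pi\sum_i|z_i|^2\le4\pi dR.$$
Also, $\sum_{i<j}1/(j-i)\ge R(\ln R-1)\ge2\pi R/\tau$. Hence $\omega(z_i,z_j)\le\tau d$ for some $i<j$. Call these two blocks $A$ and $B$, respectively.

Choose $u\in\mathcal N$ with $|u-z_i|\le\tau\sqrt d/4$. Then
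$$|\omega(z_i-u,y)|\le\tau d/2\qquad\text{whenever }|y|\le2\sqrt d.\tag{5}$$
By (1) and (5), the numbers $\omega(u,y)$ for $y\in B$ are all at least $-1.5\tau d$. Their average is at most $1.5\tau d$. By Markov's inequality, at least half of them are at most $5\tau d$.

For each such $y$, (1) gives $\omega(x-u,y)\ge-6\tau d$ for all $x\in A$. So $P(u,F)$ contains at least $H/2\ge2q$ points of $X$ whenever $F\subseteq A$. By (4),
$$\gamma(P(u,F))>e^{-4d}\qquad\text{for all }F\subseteq A\text{ with }|F|\le q.\tag{6}$$

*Step 3: a fingerprint.* Start with $F=\emptyset$. As long as adding some $x\in A$ to $F$ would remove more than a $\delta$ fraction of the Gaussian measure of $P(u,F)$, add it. Since $(1-\delta)^q\le e^{-4d}$, (6) forces this process to stop with $|F|<q$.

Let $y$ have the law of $\gamma$ conditioned on the final set $P(u,F)$, and let $\bar y$ be its mean. Because the process has stopped,
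$$\Pr[\omega(x-u,y)<-6\tau d]\le\delta\qquad\text{for every }x\in A.\tag{7}$$
The numbers $\omega(x-u,\bar y)$ for $x\in A$ are all at least $-8d$. By (5), their average is at most $\tau d/2$. Hence at least a $\tau/18$ fraction of them are at most $\tau d$.

For each such $x$, (7) gives
$$\Pr[\omega(x-u,y-\bar y)<-7\tau d]\le\delta.$$
Thus $U^{\mathsf T}(x-u)$ is flat for $P(u,F)$, and by (6) we have $x\in Q(u,F)$. We have found at least $\tau H/18\ge2q$ points of $X$ in $Q(u,F)$, which contradicts (4). ∎

## 4 Acyclic Sets for Narrow Majorities

We now prove Theorem 1.2. To reach error $\delta$, Lemma 3.1(a) samples about $\varepsilon^{-2}\log(1/\delta)$ voters. For a single split, a different argument needs only about $\varepsilon^{-1}\log(1/\delta)$ of them, up to a logarithmic factor.

Throughout this section, $r=2^d$ is the power of two with $8/\varepsilon\le r<16/\varepsilon$.

**Lemma 4.1.** *For every integer $s\ge1$, every profile has a $(1,4^{s+1},4,\varepsilon,2\beta)$-scheme, where $\beta=e^{-s\varepsilon/(4d)}$.*

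*Proof.* We first find one good split of an arbitrary set $Y$ with $|Y|\ge r$. Take the grid $\Gamma$ that Lemma 2.2 gives for $Y$, and put $W=(1+M_\Gamma)/2$. Thus $W(x,y)$ is the fraction of voters who place the interval of $x$ strictly above that of $y$. The average of $W$ over $Y\times Y$ is at least $w=\frac12-\frac\varepsilon8$. Call a pair $(x,y)$ *bad* if $M_\Gamma(x,y)<-\varepsilon$. A bad pair has $W(x,y)<w-\frac{3\varepsilon}8$.

Label each voter's intervals by the $d$-bit strings, in increasing order from the top. One *trial* chooses a uniform voter, a uniform position $\ell\in[d]$, and independent uniform signs $\xi_p$ for all strings $p$ of length $\ell-1$. Let $p(x)$ consist of the first $\ell-1$ bits of the label of $x$ for the chosen voter, and set
$$f(x)=\xi_{p(x)}\mathbf 1[\text{bit }\ell\text{ of }x\text{ is }0],\qquad g(y)=\xi_{p(y)}\mathbf 1[\text{bit }\ell\text{ of }y\text{ is }1].$$
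Then $\mathbb Ef(x)=\mathbb Eg(y)=0$ and $\mathbb E[f(x)g(y)]=W(x,y)/d$. Using independent coins, the trial accepts $x$ on the left with probability $(1+f(x))/2$, and accepts $y$ on the right with probability $(1+g(y))/2$.

Run $s$ independent trials. Let $A$ consist of the elements of $Y$ that are always accepted on the left, and let $B$ consist of those always accepted on the right. Then
$$\Pr[x\in A,\ y\in B]=4^{-s}\bigl(1+W(x,y)/d\bigr)^s.$$
Put $S=|Y|^24^{-s}(1+w/d)^s$. By convexity, $\mathbb E\,|A||B|\ge S$. The number $N_{\rm bad}$ of bad pairs in $A\times B$ satisfies
$$\mathbb EN_{\rm bad}\le S\Bigl(1-\frac{3\varepsilon/8}{d+w}\Bigr)^s\le\beta S.$$
Some outcome therefore has $|A||B|-N_{\rm bad}/(2\beta)\ge S/2$. In that outcome, both sets have at least $|Y|4^{-s}/2$ elements, and at most a $2\beta$ fraction of $A\times B$ is bad.

It remains to control the bias. Given $X$ with $|X|\ge r4^{s+1}$, put $h=\lceil|X|/4^{s+1}\rceil$ and start with $Y=X$. While $|Y|>|X|/2$, find $A,B\subseteq Y$ as above. By averaging, shrink both sets to size exactly $h$ so that the bad fraction is still at most $2\beta$. Record them with their grid, and delete $A\cup B$ from $Y$.

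Each round deletes at most $2h$ elements, so there are at least $|X|/(4h)$ rounds. The scheme outputs the record of a uniformly random round. Each candidate appears in at most one round, so the bias is at most $4$. ∎

*Proof of Theorem 1.2.* Put $L=\lceil\sqrt{\varepsilon n}\rceil$ and $s=\lceil17dL/\varepsilon\rceil$. Then $\beta\le64^{-L}$.

Stack $L$ copies of the scheme from Lemma 4.1, adding each new copy at the root. By Lemma 2.4, the result has parameters
$$\bigl(L,\ 4^{(s+1)L},\ 4^L,\ \varepsilon,\ 16^{L-1}\cdot2\beta\bigr).$$
Since $\binom{2^L}2\cdot16^{L-1}\cdot2\beta\le1/16$, Lemma 3.1(b) applies. It gives a scheme with $\alpha=\varepsilon$ and $\delta=0$, whose size parameter $D$ satisfies
$$\frac{\log D}{L}\le2s+5+\frac nL\log(rL).$$
From $1\le\varepsilon n<n$ we get $r<16n$ and $L\le\min\{n,2\sqrt{\varepsilon n}\}$. The right-hand side is therefore $O(\sqrt{n/\varepsilon}\,\log(2n))$. Corollary 2.5 completes the proof. ∎

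## 5 Discussion

We have determined, up to logarithmic factors in the exponent, how many candidates can be ranked consistently with a supermajority. Several questions remain.

- What is the order of $e(n,0)$? Our proofs count a voter against a pair whenever the grid fails to separate its two candidates. When a contest is decided by one vote, even a single such voter is too many.
- Can the logarithmic factors be removed? In particular, is there a $c(\varepsilon)>0$ such that every election, with any number of voters, has an $\varepsilon$-acyclic set of size $m^{c(\varepsilon)}$?
- What is $e(n,\varepsilon)$ for $1/n\le\varepsilon\le n^{-1/5}$? Our upper and lower bounds do not match in this range.
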